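\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,booktabs}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\dc}{d_{ncl}}
\newcommand{\dv}{d_{nvl}}

\begin{document}

\title[$L^p$ perturbations without blow-up analysis]{An elementary proof of the existence and nonexistence of extremals for the $L^p$-perturbed Trudinger--Moser inequality on $\R^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Jiang, Lu and Zhu determined, apart from the threshold values of $\lambda$, when the supremum
\[
S(\lambda,p)=\sup_{\|\nabla u\|_2^2+\|u\|_2^2\le1}\int_{\R^2}\left(e^{4\pi u^2}-1-\lambda|u|^p\right)dx,\qquad p\ge2,
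\]
is attained. Their proof rests on a refined blow-up analysis of extremals. We give a short proof which uses neither blow-up analysis nor the Euler--Lagrange equation, and which assumes no known bound for concentrating sequences. Both compactness and nonexistence are deduced from the inequality
\[
\int_{\R^2}\left(e^{4\pi u^2}-1\right)dx\le4\pi e^{1-2\gamma}+C\|u\|_2^2
\]
on the unit ball of $H^1(\R^2)$, where $\gamma$ is Euler's constant. We prove this inequality directly, by replacing the square in the exponent by a tangent line and bounding the error with the Cauchy--Schwarz inequality.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^2$ be a bounded domain. Functions in $H_0^1(\Omega)$ need not be bounded, but they are exponentially integrable \cite{Tru}. The sharp form of this fact is the \textit{Trudinger--Moser} inequality \cite{Mos}: with an absolute constant $C$,
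\begin{equation}\label{moser}
\int_\Omega e^{4\pi u^2}dx\le C|\Omega|\qquad\text{for all }u\in H_0^1(\Omega)\text{ with }\|\nabla u\|_2\le1.
\end{equation}
On the whole plane, subcritical versions are due to Cao \cite{Cao} and to Adachi and Tanaka \cite{AT}. Ruf \cite{Ruf} reached the exponent $4\pi$ by constraining the full Sobolev norm.

\medskip

Extremals for \eqref{moser} were found by Carleson and Chang \cite{CC} on the disc and by Flucher \cite{Flu} on general domains. For the whole space we refer to \cite{Ruf,LR}, and to Ishiwata \cite{Ish}, who showed that compactness can also be lost by vanishing. Lower order perturbations may destroy the extremals, as proved by Thizy \cite{Thi} and by Ibrahim, Masmoudi, Nakanishi and Sani \cite{IMNS}. On bounded domains, the thresholds for $L^p$ perturbations were obtained by Hashizume \cite{Has} and by Chen, Jiang, Lu and Zhu \cite{CJLZb}.

\medskip

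This paper concerns the corresponding problem on the plane,
\[
S(\lambda,p)=\sup_{\substack{u\in H^1(\R^2)\\ \|\nabla u\|_2^2+\|u\|_2^2\le1}}\int_{\R^2}\left(e^{4\pi u^2}-1-\lambda|u|^p\right)dx,\qquad\lambda\in\R,\quad p\ge2.
\]
Chen, Lu and Zhu \cite{CLZ} treated the case $p=2$, $\lambda<4\pi$. The following classification is due to Chen, Jiang, Lu and Zhu \cite{CJLZ}, with one constant corrected as explained in Remark \ref{rem:const}. Our purpose is to give a simpler proof of it.

\begin{theorem}\label{th1}
If $2<p\le4$, there is $\lambda^*=\lambda^*(p)\in(0,\infty)$ with the following property: $S(\lambda,p)$ is attained for $\lambda<\lambda^*$, while for $\lambda>\lambda^*$ it equals $4\pi$ and is not attained. If $p>4$, then $S(\lambda,p)$ is attained for every $\lambda\in\R$.
\end{theorem}

\begin{theorem}\label{th2}
There is $\lambda^*\in(4\pi,\infty)$ such that $S(\lambda,2)$ is attained for $4\pi\le\lambda<\lambda^*$. For $\lambda>\lambda^*$ it is not attained, and it equals the optimal concentration level
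\[
\dc=4\pi e^{1-2\gamma},
\]
where $\gamma=0.577\ldots$ is Euler's constant.
\end{theorem}

\begin{corollary}\label{cor}
With $\lambda^*$ as in Theorem \ref{th2}, there is $\lambda_*\in(-\infty,0)$ such that $S(\lambda,2)$ is attained for $\lambda_*<\lambda<\lambda^*$. For $\lambda<\lambda_*$ it equals $4\pi-\lambda$ and is not attained.
\end{corollary}

\begin{remark}\label{rem:const}
In \cite{CJLZ} the concentration level is given as $\pi e$. Guo and Liu \cite{GL} pointed out that the correct value is $4\pi e^{1-2\gamma}$, as computed by Nguyen \cite{Ngu}. Since $\frac12<\gamma<\log2$, we have $\pi e<\dc<4\pi$. Lemma \ref{lem:conc} below shows directly that $S(\lambda,2)\ge\dc$ for every $\lambda$, so the correction is necessary. Guo and Liu also proved attainment at the thresholds themselves, using a fourth-order expansion at the upper threshold for $p=2$. These endpoint cases are not part of the theorems of \cite{CJLZ}, and we do not treat them.
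\end{remark}

The main difficulty is to show that $\lambda^*<\infty$ when $p=2$. The proof in \cite{CJLZ} supposes that extremals exist for a sequence $\lambda_k\to\infty$. It identifies their limiting bubble and their limiting Green function, linearizes the equation at the bubble, and expands the energy to fourth order in the inverse of the maximum, following \cite{MaMa,MM}. We replace this analysis by a direct proof of the following inequality.

\begin{proposition}\label{main}
There is an absolute constant $C_1$ such that every $u\in H^1(\R^2)$ with $\|\nabla u\|_2^2+\|u\|_2^2\le1$ satisfies
\[
\int_{\R^2}\left(e^{4\pi u^2}-1\right)dx\le\dc+C_1\|u\|_2^2.
\]
\end{proposition}

The idea is as follows. An exact change of variables turns a radial $u$ into a function $w$ on the half-line with $\int w'^2\le1$, and leads to the integral of $e^{w^2-t}$. On a set $\{w\ge\ell\}$ we replace $w^2$ by its tangent $2Mw-M^2$, where $M$ is the value of $w$ at the point of this set where the integrand is largest. The new integral is at most $e$, and the Cauchy--Schwarz inequality shows that the error is $O(\ell^{-2})$. We then cut $u$ at the level which leaves Dirichlet energy $\frac12$ above it. The lower part is subcritical. For the upper part, either the error is $O(\|u\|_2^2)$, or the whole contribution is already at most $\dc$.

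Proposition \ref{main} also excludes concentration in the existence proofs. As a result, the only facts we quote are \eqref{moser} on a disc, the P\'olya--Szeg\H{o} and Gagliardo--Nirenberg inequalities, the compact embedding for radial functions, and textbook formulas for Bessel functions. Table \ref{tab} compares the two proofs.

\begin{table}[ht]
\small
\begin{tabular}{@{}p{3.3cm}p{4.8cm}p{3.6cm}@{}}
\toprule
\textbf{Step}&\textbf{In \cite{CJLZ}}&\textbf{Here}\\
\midrule
$\lambda^*<\infty$ for $p=2$&Refined blow-up analysis&Proposition \ref{main}\\
Concentration bound&Quoted from \cite{Ruf,Ngu}&Proposition \ref{main}\\
$\lambda^*>4\pi$ for $p=2$&Glued test functions&One closed formula\\
$\lambda_*>-\infty$&Quoted from \cite{CLZ}&Proved in Section \ref{sec:two}\\
\bottomrule
\end{tabular}
\medskip
\caption{The main steps of the two proofs.}\label{tab}
\end{table}

Several ingredients come from earlier work. The closest in method is \cite{IMNS}, which also splits the Dirichlet energy into halves and uses the radial estimate of \cite{IMN}; we reprove the case of that estimate which we need in \eqref{radius}. For large $\ell$, our one-dimensional Proposition \ref{prop:line} can also be read off from \cite[Theorem 1.2]{IMNS}. That much finer theorem is proved through the Euler--Lagrange equation and a soliton expansion. Lemma \ref{lem:CC} is due to Carleson and Chang \cite{CC}, who used it to compute the concentration level of the disc; a recent computation by duality is in \cite{LS}. Estimating the sublevel sets of $t-w^2$ is the method of Moser \cite{Mos} and Adams \cite{Ada}. Our contribution is the tangent line argument which joins these two classical tools, and the resulting direct proof of Proposition \ref{main}. Other borrowed devices are credited where they occur.

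\medskip

Section \ref{sec:pre} contains a subcritical estimate, the change of variables and a criterion for attainment. Taking Proposition \ref{main} for granted, we prove Theorem \ref{th1} in Section \ref{sec:p}, and Theorem \ref{th2} and Corollary \ref{cor} in Section \ref{sec:two}. Proposition \ref{main} is proved in Sections \ref{sec:tail} and \ref{sec:level}, which use only Lemmas \ref{lem:sub} and \ref{lem:change} from the earlier sections.

The letters $C$ and $c$ stand for positive constants whose values may change. They never depend on the function being estimated or on the level at which it is cut.

\section{Preliminary results}\label{sec:pre}

We work with $v=\sqrt{4\pi}\,u$ and write
\[
D(v)=\frac1{4\pi}\|\nabla v\|_2^2,\qquad m(v)=\frac1{4\pi}\|v\|_2^2,\qquad\Phi(s)=e^{s^2}-1-s^2.
\]
Then $S(\lambda,p)$ is the supremum of
\[
F_\lambda(v)=\int_{\R^2}\left(e^{v^2}-1\right)dx-\lambda(4\pi)^{-p/2}\|v\|_p^p
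\]
over $\A=\{v\in H^1(\R^2):D(v)+m(v)\le1\}$, and Proposition \ref{main} reads
\begin{equation}\label{mainv}
\int_{\R^2}\left(e^{v^2}-1\right)dx\le\dc+C_1m(v)\qquad(v\in\A).
\end{equation}
We use the constants
\[
R=2e^{-\gamma},\qquad\dc=\pi eR^2,\qquad
\dv=\begin{cases}4\pi-\lambda,&p=2,\\4\pi,&p>2.\end{cases}
\]

We call a function \emph{symmetric decreasing} if it is nonnegative, radial and nonincreasing in $r=|x|$. Replacing $v$ by the symmetric decreasing rearrangement of $|v|$ preserves $F_\lambda$ and all $L^q$ norms, and by the P\'olya--Szeg\H{o} inequality it does not increase $D$. So we may assume that $v$ is symmetric decreasing in all upper bounds. Radial $H^1$ functions are taken continuous for $r>0$.

We also recall the Gagliardo--Nirenberg inequality
\begin{equation}\label{GN}
\|v\|_q^q\le C_q\,m(v)D(v)^{q/2-1}\qquad(2\le q<\infty),
\end{equation}
and the compactness of the embedding $H^1_{rad}(\R^2)\subset L^q(\R^2)$ for $2<q<\infty$ \cite{Str}.

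The first lemma is the usual level set argument (compare \cite{LL}).

\begin{lemma}\label{lem:sub}
Let $v\in H^1(\R^2)$ be symmetric decreasing, and let $0<\theta<1$.
\begin{itemize}
\item[(i)] If $L>0$ and $D((v-L)_+)\le\theta$, then
\[
\int_{\{v>L\}}e^{v^2}dx\le Ce^{L^2/(1-\theta)}\,|\{v>L\}|.
\]
\item[(ii)] If $D((v-1)_+)\le\theta$, then $\int_{\R^2}\Phi(v)\,dx\le C_\theta\|v\|_q^q$ for $2\le q\le4$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $z=(v-L)_+$. On the disc $\{v>L\}$ we have $v^2\le z^2/\theta+L^2/(1-\theta)$, so (i) follows from \eqref{moser} applied to $z/\sqrt{4\pi\theta}$. For (ii), use $\Phi(v)\le v^4\le v^q$ on $\{v\le1\}$. On the complement use (i) and $|\{v>1\}|\le\|v\|_q^q$.
\end{proof}

Next we transfer the full Sobolev norm to the half-line, by the classical ground state substitution. Let $I=I_0$ and $K=K_0$ be the modified Bessel functions. We need the following facts \cite[\S\S9.6--9.7]{AS}. Both are positive solutions of $(ry')'=ry$, the function $K$ is decreasing, and $r(I'K-IK')=1$. As $r\to\infty$, $I\sim e^r/\sqrt{2\pi r}$ and $K\sim e^{-r}\sqrt{\pi/(2r)}$. Finally,
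\begin{equation}\label{series}
I=\sum_{j\ge0}\frac{(r/2)^{2j}}{(j!)^2},\qquad
K=I\log\frac Rr+\sum_{j\ge1}\Big(1+\dots+\frac1j\Big)\frac{(r/2)^{2j}}{(j!)^2}.
\end{equation}
Set
\[
t=t(r)=\frac{2K}I,\qquad G=G(r)=I^2t=2IK.
\]
Then $t'=-2/(rI^2)$, and $r\mapsto t$ is a decreasing diffeomorphism of $(0,\infty)$. For radial integrands,
\begin{equation}\label{dx}
dx=\pi r^2I^2\,dt.
\end{equation}
Let $W$ be the Hilbert space of locally absolutely continuous functions $w$ on $[0,\infty)$ with $w(0)=0$ and $w'\in L^2$, normed by $\|w'\|_2$. The subspace $C_c^\infty(0,\infty)$ is dense in $W$, because test functions of integral zero are dense in $L^2(0,\infty)$.

\begin{lemma}\label{lem:change}
The formula $v(r)=I(r)w(t(r))$ defines a bijection between $H^1_{rad}(\R^2)$ and $W$, and
\begin{equation}\label{iso}
D(v)+m(v)=\int_0^\infty w'^2dt,\qquad v(r)^2\le\big(D(v)+m(v)\big)G(r).
\end{equation}
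Moreover,
\begin{gather}
r^2I^2\ge R^2e^{-t}\qquad\text{for all }r>0,\label{lower}\\
I\le C\quad\text{and}\quad r^2I^2e^G\le R^2+\frac CG\qquad\text{wherever }G\ge1.\label{upper}
\end{gather}
\end{lemma}

\begin{proof}
For $v=If$, the equation for $I$ gives
\[
r(v'^2+v^2)=rI^2f'^2+(rII'f^2)'.
\]
Integration proves the identity in \eqref{iso} for radial $v\in C_c^\infty(\R^2\setminus\{0\})$, that is, for $w\in C_c^\infty(0,\infty)$. These classes are dense in the two spaces, and in both spaces norm convergence implies pointwise convergence on $(0,\infty)$. This gives the bijection and the identity in general. The pointwise bound follows from $w(t)^2\le t\|w'\|_2^2$.

By \eqref{series}, $I\ge1$ and $t\ge\log(R^2/r^2)$, which gives \eqref{lower}. As $r\to0$, the same series give $I=1+O(r^2)$ and $G=\log(R^2/r^2)+O(r^2|\log r|)$. Hence $I$ and $G\cdot(r^2I^2e^G-R^2)$ are bounded on bounded subsets of $(0,\infty)$. The set $\{G\ge1\}$ is bounded, since $G\to0$ at infinity. This proves \eqref{upper}.
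\end{proof}

From here to the end of Section \ref{sec:two} we use \eqref{mainv}. Together with \eqref{GN}, it shows that $S(\lambda,p)$ is finite. Being a supremum of nonincreasing affine functions of $\lambda$, it is nonincreasing and convex, and hence continuous, in $\lambda$.

The dilation at the end of the next proof is that of Li and Ruf \cite{LR}.

\begin{lemma}\label{lem:crit}
If $S(\lambda,p)>\max\{\dc,\dv\}$, then $S(\lambda,p)$ is attained.
\end{lemma}

\begin{proof}
Write $S=S(\lambda,p)$ and $F_\lambda(v)=\dv\,m(v)+H(v)$. Thus $H(v)=\int\Phi(v)$ if $p=2$, and $H(v)=\int\Phi(v)-\lambda(4\pi)^{-p/2}\|v\|_p^p$ if $p>2$. Take a symmetric decreasing maximizing sequence $v_k$. We may assume that $v_k\to v$ weakly in $H^1$, almost everywhere, and in $L^q$ for $2<q<\infty$, and that $m(v_k)\to b\in[0,1]$.

If $b=0$, then \eqref{mainv} and \eqref{GN} give $S\le\dc$. So $b>0$, and there are $a>1$ and $\theta<1$ with $D(av_k)\le\theta$ for large $k$. By Lemma \ref{lem:sub}(ii), $\int\Phi(av_k)$ is bounded. For each $\varepsilon>0$ there is $C_\varepsilon$ such that
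\[
\varepsilon\Phi(as)+C_\varepsilon s^4-\Phi(s)\ge0\qquad(s\in\R).
\]
Apply Fatou's lemma to this expression at $s=v_k$, and let $\varepsilon\to0$. We get $\limsup\int\Phi(v_k)\le\int\Phi(v)$, and therefore
\[
S\le\dv\,b+H(v).
\]
Since $\dv\,b\le\max\{\dv,0\}<S$, we have $H(v)>0$, and so $v\ne0$. Also $D(v)\le1-b$ and $m(v)\le b$. Put $\tau^2=b/m(v)\ge1$ and $\tilde v(x)=v(x/\tau)$. Then $\tilde v\in\A$ and $F_\lambda(\tilde v)=\dv\,b+\tau^2H(v)\ge S$.
\end{proof}

\section{Attainability of $S(\lambda,p)$ and the effect of the perturbation for $p>2$}\label{sec:p}

To apply Lemma \ref{lem:crit} we need two families of test functions. The first is the spreading family of \cite{Ish}, with the explicit profile used in \cite{GL}.

\begin{lemma}\label{lem:van}
We have $S(\lambda,p)\ge\dv$ for all $\lambda\in\R$ and $p\ge2$. The inequality is strict if $\lambda=0$ or $p>4$.
\end{lemma}

\begin{proof}
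The function $U=\sqrt{12}\,(1+|x|^2)^{-2}$ has $m(U)=1$, $D(U)=\frac{12}5$ and $\|U\|_4^4=\frac{144\pi}7$. For small $\varepsilon>0$ put $b=1-\frac{12}5\varepsilon^2$ and $v(x)=\varepsilon U(\varepsilon x/\sqrt b)$. Then $D(v)=1-b$ and $\|v\|_q^q=b\,\varepsilon^{q-2}\|U\|_q^q$. So $v\in\A$, and
\[
\int_{\R^2}\left(e^{v^2}-1\right)dx\ge\|v\|_2^2+\frac12\|v\|_4^4=4\pi+\frac{24\pi}{35}\varepsilon^2+O(\varepsilon^4).
\]
As $\varepsilon\to0$, the term $\lambda(4\pi)^{-p/2}\|v\|_p^p$ tends to $\lambda$ if $p=2$, and is $O(\varepsilon^{p-2})$ if $p>2$. Both assertions follow.
\end{proof}

The second family consists of the profiles of Carleson and Chang \cite{CC}, carried to the plane by Lemma \ref{lem:change}. As in \cite{CJLZ}, the strict inequality comes from the quartic term of $\Phi$.

\begin{lemma}\label{lem:conc}
We have $S(\lambda,2)\ge\dc$ for all $\lambda\in\R$, and $S(4\pi,2)>\dc$.
\end{lemma}

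\begin{proof}
For large $n$ let
\[
\phi(t)=\log\frac{1+n}{1+ne^{-t}},\qquad M^2=\int_0^\infty\phi'^2dt=\log(1+n)-\frac n{1+n},
\]
with $M>0$. Then $0<\phi'<1$ everywhere, $\phi'\ge\frac12$ on $(0,1)$, and
\begin{equation}\label{exact}
\int_0^\infty e^{2\phi-M^2-t}dt=(1+n)e^{-M^2}=e^{n/(1+n)}=e+O(e^{-M^2}).
\end{equation}
Put $w=\phi/M$ and $v_n(r)=I(r)w(t(r))$. By \eqref{iso}, $D(v_n)+m(v_n)=1$. Since $0\le v_n\le It/M=2K/M$ and $K\in L^2(\R^2)$, we have $m(v_n)\to0$. Since $v_n\ge w$, \eqref{dx} and \eqref{lower} give
\[
\int_{\R^2}\Phi(v_n)\,dx\ge\pi R^2\int_0^\infty\Phi(w)e^{-t}dt.
\]
On $(0,1)$ we use $\Phi(w)\ge w^4/2\ge t^4/(32M^4)$. On $(M^2/2,\infty)$ we use $\Phi(w)\ge e^{2\phi-M^2}-1-t$, which holds because $2Mw-M^2\le w^2\le t$. As $\phi\le t$, the interval $(0,M^2/2)$ contributes at most $e^{-M^2/2}$ to \eqref{exact}. Hence, for large $n$,
\[
\int_0^\infty\Phi(w)e^{-t}dt\ge e+cM^{-4}-CM^2e^{-M^2/2}>e.
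\]
For $p=2$ this yields $F_\lambda(v_n)>\dc+(4\pi-\lambda)m(v_n)$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
Let $p>2$. Since $\dc<4\pi=\dv$, Lemma \ref{lem:crit} shows that $S(\lambda,p)$ is attained whenever it exceeds $4\pi$. By Lemma \ref{lem:van}, this settles the case $p>4$.

Let $2<p\le4$. We claim that
\begin{equation}\label{pbound}
\int_{\R^2}\left(e^{v^2}-1\right)dx\le4\pi+C\|v\|_p^p\qquad(v\in\A).
\end{equation}
Fix $b_0\in(0,1)$ with $\dc+C_1b_0\le4\pi$. If $m(v)\le b_0$, the claim follows from \eqref{mainv}. Otherwise $D(v)\le1-b_0$, and it follows from Lemma \ref{lem:sub}(ii) and $\|v\|_2^2\le4\pi$.

By Lemma \ref{lem:van} and \eqref{pbound}, the continuous nonincreasing function $S(\cdot,p)$ exceeds $4\pi$ at $\lambda=0$ and equals $4\pi$ for large $\lambda$. So there is $\lambda^*\in(0,\infty)$ such that $S(\lambda,p)>4\pi$ for $\lambda<\lambda^*$ and $S(\lambda,p)=4\pi$ for $\lambda\ge\lambda^*$. In the first range the supremum is attained. An extremal $v$ for some $\lambda>\lambda^*$ would be nonzero, and would give $F_{\lambda^*}(v)>F_\lambda(v)=S(\lambda^*,p)$, which is impossible.
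\end{proof}

\section{The effect of the perturbation for $p=2$}\label{sec:two}

\begin{proof}[Proof of Theorem \ref{th2}]
By Lemma \ref{lem:conc} and \eqref{mainv}, $S(\lambda,2)$ exceeds $\dc$ at $\lambda=4\pi$ and equals $\dc$ for $\lambda\ge C_1$. So there is $\lambda^*\in(4\pi,C_1]$ such that $S(\lambda,2)>\dc$ for $\lambda<\lambda^*$ and $S(\lambda,2)=\dc$ for $\lambda\ge\lambda^*$. If $4\pi\le\lambda<\lambda^*$, then $\dv\le0$ and Lemma \ref{lem:crit} provides an extremal. If $\lambda>\lambda^*$, an extremal $v$ would again give $F_{\lambda^*}(v)>F_\lambda(v)=S(\lambda^*,2)$.

It remains to identify $\dc$ with the optimal concentration level. By definition, this level is the supremum of $\limsup\int(e^{v_k^2}-1)$ over all sequences with $D(v_k)+m(v_k)=1$ which tend to $0$ in $H^1(\{|x|>\rho\})$ for every $\rho>0$. Such a sequence is bounded in $L^4$, so H\"older's inequality on small discs gives $m(v_k)\to0$. By \eqref{mainv}, the level is at most $\dc$. Conversely, since $I'K\le1/r$, the functions in the proof of Lemma \ref{lem:conc} satisfy
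\[
|v_n'|\le\frac{I't+I|t'|}M\le\frac4{MrI}.
\]
They therefore form such a sequence, and the level is at least $\dc$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Consider
\[
\sigma(\lambda)=S(\lambda,2)-(4\pi-\lambda)=\sup_{v\in\A}\left\{\int_{\R^2}\Phi(v)\,dx-(4\pi-\lambda)\big(1-m(v)\big)\right\}.
\]
As $m(v)<1$ on $\A$, the expression in braces is strictly increasing in $\lambda$. The function $\sigma$ is thus continuous and nondecreasing. By Lemma \ref{lem:van}, $\sigma\ge0$ and $\sigma(0)>0$.

For symmetric decreasing $v\in\A$ we have
\[
\int_{\R^2}\Phi(v)\,dx\le CD(v)\le C\big(1-m(v)\big).
\]
This follows from Lemma \ref{lem:sub}(ii) and \eqref{GN} with $q=4$ if $D(v)\le\frac12$, and from \eqref{mainv} otherwise. Hence $\sigma$ vanishes for very negative $\lambda$, and it has a largest zero $\lambda_*<0$. For $\lambda_*<\lambda<\lambda^*$, Lemma \ref{lem:crit} applies. For $\lambda<\lambda_*$ we have $\sigma(\lambda)=0$, and an extremal would give $\sigma(\lambda_*)>0$.
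\end{proof}

\section{Estimates for the exponential term above a given level}\label{sec:tail}

We now turn to Proposition \ref{main}. We start with the inequality of Carleson and Chang \cite{CC} for a linear exponent, and include a proof by completing a square.

\begin{lemma}\label{lem:CC}
Every $\phi\in W$ satisfies
\[
\int_0^\infty e^{2\phi-t}dt\le\exp\Big(1+\int_0^\infty\phi'^2dt\Big).
\]
\end{lemma}

\begin{proof}
By density and Fatou's lemma, we may take $\phi\in C_c^\infty(0,\infty)$. Let $Y(t)=\int_t^\infty e^{2\phi(s)-s}ds$ and $y=-Y'/Y>0$. Then $y'/y=2\phi'-(1-y)$, and so
\[
(\log y-y)'=2\phi'(1-y)-(1-y)^2\le\phi'^2.
\]
We have $y(0)=1/Y(0)$, and $y=1$ for large $t$. Integration gives
\[
-1+\log Y(0)+\frac1{Y(0)}\le\int_0^\infty\phi'^2dt.\qedhere
\]
\end{proof}

The next estimate takes the place of the blow-up analysis.

\begin{proposition}\label{prop:line}
If $w\in W$, $\|w'\|_2\le1$ and $\ell>0$, then
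\[
\int_{\{w\ge\ell\}}e^{w^2-t}dt\le e+C\left(\ell^{-2}+\ell^{-4}\right).
\]
\end{proposition}

\begin{proof}
The quadratic form $Q(f)=\int f^2-(\int fw')^2$ is nonnegative on $L^2(0,\infty)$. Put
\[
h(t)=Q(\mathbf 1_{(0,t)})=t-w(t)^2\ge0.
\]
Let $s\le t$ and $\kappa=\max\{h(s),h(t)\}$. The Cauchy--Schwarz and triangle inequalities for $Q$, applied to $\mathbf 1_{(0,s)}$ and $\mathbf 1_{(0,t)}$, give $|s-w(s)w(t)|\le\kappa$ and $Q(\mathbf 1_{(s,t)})\le4\kappa$. Since also $0\le s-w(s)^2\le\kappa$, we obtain
\begin{equation}\label{pair}
|w(s)|\,|w(t)-w(s)|\le2\kappa,\qquad t-s\le4\kappa+\big(w(t)-w(s)\big)^2.
\end{equation}

We may assume that the closed set $E=\{w\ge\ell\}$ is not empty. The bound $|w(t)|\le|w(s)|+\sqrt t\,\|w'\|_{L^2(s,\infty)}$ shows that $w(t)^2=o(t)$, so $h(t)\to\infty$ as $t\to\infty$. Let $t_0$ minimize $h$ on $E$, and put $M=w(t_0)$. For $t\in E$, apply \eqref{pair} to the points $t$ and $t_0$, taken in increasing order. Then $\kappa=h(t)$, and $w\ge\ell$ at both points. Hence
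\begin{equation}\label{near}
|w(t)-M|\le\frac{2h(t)}\ell,\qquad|t-t_0|\le4h(t)+\frac{4h(t)^2}{\ell^2}\qquad(t\in E).
\end{equation}

Multiplying the inequality $1\le e^{-(w-M)^2}+(w-M)^2$ by $e^{w^2-t}$, we get
\[
e^{w^2-t}\le e^{2Mw-M^2-t}+(w-M)^2e^{-h}.
\]
By Lemma \ref{lem:CC} with $\phi=Mw$, the integral of the first term is at most $e$. For the second term, split $E$ into the sets $E\cap\{j-1\le h<j\}$, $j\ge1$. By \eqref{near}, the $j$th set has measure at most $8j^2(1+\ell^{-2})$, and on it $(w-M)^2\le4j^2\ell^{-2}$. Therefore
\[
\int_E(w-M)^2e^{-h}dt\le32\left(\ell^{-2}+\ell^{-4}\right)\sum_{j\ge1}j^4e^{1-j}.\qedhere
\]
\end{proof}

Lemma \ref{lem:change} carries this estimate to the plane.

\begin{lemma}\label{lem:tail}
If $v\in\A$ is radial and $L\ge1$, then
\[
\int_{\{v>L\}}e^{v^2}dx\le\dc+\frac C{L^2}.
\]
\end{lemma}

\begin{proof}
Write $v=Iw$ as in Lemma \ref{lem:change}, so that $\|w'\|_2\le1$. Since $w^2\le t$ and $I\ge1$,
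\[
v^2=G+I^2(w^2-t)\le G+w^2-t.
\]
On $\{v>L\}$ we have $G\ge L^2\ge1$ by \eqref{iso}. Thus \eqref{upper} applies there, and in particular $w\ge cL$. By \eqref{dx} and Proposition \ref{prop:line},
\begin{align*}
\int_{\{v>L\}}e^{v^2}dx&\le\pi\Big(R^2+\frac C{L^2}\Big)\int_{\{w\ge cL\}}e^{w^2-t}dt\\
&\le\pi\Big(R^2+\frac C{L^2}\Big)\Big(e+\frac C{L^2}\Big).
\end{align*}
As $\dc=\pi eR^2$ and $L\ge1$, the lemma follows.
\end{proof}

\section{Choice of the level and the estimate by the $L^2$ norm}\label{sec:level}

It remains to choose $L$ so that the error in Lemma \ref{lem:tail} is controlled by $m(v)$.

\begin{proof}[Proof of Proposition \ref{main}]
We prove \eqref{mainv} for symmetric decreasing $v\in\A$. If $D((v-1)_+)\le\frac12$, it follows from Lemma \ref{lem:sub}(ii) with $q=2$.

Suppose that $D((v-1)_+)>\frac12$. The function $L\mapsto D((v-L)_+)$ tends to $0$ at infinity. It is continuous, because $\nabla v=0$ almost everywhere on each level set. So there is $L>1$ with
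\[
D((v-L)_+)=\tfrac12.
\]
The truncation $f=\min\{v,L\}$ has $D(f)\le\frac12$, and Lemma \ref{lem:sub}(ii) gives
\[
\int_{\{v\le L\}}\left(e^{v^2}-1\right)dx\le\int_{\R^2}\left(e^{f^2}-1\right)dx\le Cm(v).
\]
It therefore suffices to prove that
\begin{equation}\label{goal}
T:=\int_{\{v>L\}}e^{v^2}dx\le\dc+Cm(v).
\end{equation}

Let $\rho>0$ be the radius of the disc $\{v>L\}$. Put $a=2L\sqrt{m(v)}$ and $g(x)=f(ax)$. Then $D(g)\le\frac12$, $m(g)\le1/(4L^2)$ and $g(\rho/a)=L$. By \eqref{iso},
\[
G(\rho/a)\ge\frac{L^2}{\frac12+\frac1{4L^2}}\ge2L^2-1\ge1.
\]
Now \eqref{upper} gives $(\rho/a)^2e^{2L^2-1}\le C$, that is,
\begin{equation}\label{radius}
\rho^2e^{2L^2}\le CL^2m(v).
\end{equation}
Lemma \ref{lem:sub}(i) with $\theta=\frac12$ gives $T\le C\rho^2e^{2L^2}$. With \eqref{radius} and Lemma \ref{lem:tail}, we thus have the two bounds
\[
T\le CL^2m(v)\qquad\text{and}\qquad T\le\dc+CL^{-2}.
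\]
If $T\le\dc$, then \eqref{goal} holds. If $T>\dc$, the first bound gives $L^{-2}\le Cm(v)$, and the second then gives \eqref{goal}.
\end{proof}

\end{document}
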